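\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{note*}{Note}
\newtheorem*{notation*}{Notation}
\newcommand{\zz}{\mathbb{Z}}\newcommand{\qq}{\mathbb{Q}}\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}\newcommand{\oo}{\mathcal{O}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Res}{Res}

\title{The Picard Group of Quartic K3 Surfaces of Bounded Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the smooth quartic surfaces over $\qq$ whose Picard group is not generated by the hyperplane class. Of the roughly $B^{35}$ integral quartic forms of norm at most $B$, there are $cB^{30}+O(B^{30-1/3})$ which define such a surface, where $c>0$ is explicit. The same formula holds for the Picard group over any fixed number field. Up to the error term, each of these surfaces contains exactly one line, and this line and the hyperplane class generate the Picard group. The proof uses Vojta's inequality, as established in a recent preprint of OpenAI.
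\end{abstract}

\section{Introduction}

Let $F\in\zz[x,y,z,w]$ be a quartic form, and let $|F|$ be the Euclidean norm of its $35$ coefficients. When the surface $X_F\subset\pp^3$ is smooth it is a K3 surface, with hyperplane class $H$. By the Noether--Lefschetz theorem a very general complex quartic has Picard group $\zz H$. Terasoma \cite{Ter} showed that this also happens over $\qq$, and van Luijk \cite{vL} gave explicit examples. In the other direction, Eklund \cite{Ek} and Bouyer \cite{Bou} computed the Picard groups of several families of symmetric quartics, and found them to be generated by lines and conics. In this paper we ask how often a quartic over $\qq$ has a larger Picard group than $\zz H$, and which curves are responsible.

Hilbert irreducibility shows that $O(B^{35-1/2}\log B)$ forms with $|F|\le B$ have this property (see \cite{MP,Ser}), and we know of no asymptotic formula in the literature. For surfaces of degree at least five, Green \cite{Gre} and Voisin \cite{Voi} proved that the surfaces containing a line form the unique largest component of the Noether--Lefschetz locus. There is no such statement for quartics, since each of the infinitely many components is a hypersurface. We show that the lines nevertheless dominate when one counts integral points.

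We treat separately:
\begin{itemize}
\item the quartics containing a line,
\item the quartics containing a conic,
\item and the quartics carrying any other extra class.
\end{itemize}
For a line $L$ defined over $\qq$, let $I_L$ be the rank $30$ lattice of integral quartic forms vanishing on $L$. Our main result is the following.

\begin{thm*}[Summarised Theorem \ref{main}]
Fix a number field $K$, for instance $\qq$.
\begin{itemize}
\item The number of integral $F$ with $|F|\le B$, $X_F$ smooth and $\Pic(X_{F,K})\neq\zz H$ is
\[
cB^{30}+O(B^{30-1/3}),\qquad c=\frac{\pi^{15}}{15!}\sum_{L}\frac1{\det I_L}.
\]
\item All but $O(B^{30-1/3})$ of these surfaces contain exactly one line $L$. It is defined over $\qq$, and the geometric Picard group is $\zz H\oplus\zz L$.
\end{itemize}
\end{thm*}

\begin{rem*}
We use Vojta's inequality (Theorem \ref{vojta}) as a black box. Its proof \cite{OAI} is a preprint of December 2026, and a reader who prefers may regard our theorem as conditional on that inequality.

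The field $K$ is fixed. We do not bound the number of quartics whose extra classes appear only over fields that vary with $F$.
\end{rem*}

The main idea is to fix the curve $C$ in which $X_F$ meets a quadric. This fixes $25$ coefficients, and an extra class restricts to a $K$-point of the Jacobian of $C$. There are few such points, and a period calculation shows that each comes from few surfaces, unless the class is accounted for by a line or a conic. The reduction to finitely many lattices adapts the method of Ellenberg, Lawrence and Venkatesh \cite{ELV}, and the ideals we attach to Hodge classes are those used by Voisin \cite{Voi} and Otwinowska \cite{Otw}.

Section \ref{s2} collects the counting results we need. Section \ref{s3} deals with quartics containing a line or a conic. Section \ref{s4} deals with all other classes, and ends with the proof of Theorem \ref{main}.

\begin{note*}
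Implied constants may depend on $\eps>0$, on $K$ and on the varieties under discussion, but never on $B$. No computer calculation is used.
\end{note*}

\section{Lattices and Heights}\label{s2}

Let $\Lambda$ be a Euclidean lattice of rank $r$, with covolume $\det\Lambda$ and successive minima $\lambda_1\le\dots\le\lambda_r$. Then $\det\Lambda\asymp\lambda_1\cdots\lambda_r$, and if $\lambda_r\ll B$ we have
\begin{equation}\label{lat}
\#\{v\in\Lambda:|v|\le B\}=\frac{B^r}{\det\Lambda}\bigl(\omega_r+O(\lambda_r/B)\bigr),
\end{equation}
where $\omega_r$ is the volume of the unit ball. The points lying on a hypersurface of bounded degree are absorbed by the error term. For forms $P,Q$ of bounded degree we have $|PQ|\asymp|P||Q|$.

We write $\Ht$ for the multiplicative height on a quasi-projective variety over $\qq$, and $h_D$ for a logarithmic height attached to a divisor $D$. We will use three known bounds.

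\begin{thm}\label{count}~
\begin{enumerate}
\item \emph{(Pila \cite{Pil})} A geometrically irreducible affine variety of dimension $n$ and bounded degree has $O(B^n)$ integral points of norm at most $B$. If it is not linear, it has $O(B^{n-1/2+\eps})$.
\item \emph{(Cohen, see \cite[\S13]{Ser})} A thin subset of $\zz^n$ has $O(B^{n-1/2}\log B)$ points of norm at most $B$.
\item \emph{(Broberg \cite{Bro}, as stated in \cite[\S2]{ELV})} The rational points of height at most $B$ on an irreducible $V\subset\pp^N_\qq$ of dimension $n$ and degree $d$ lie on $O(B^{(n+1+\eps)/d^{1/n}})$ proper subvarieties of degree $O(1)$. The constants depend only on $N$, $d$ and $\eps$.
\end{enumerate}
\end{thm}

The next statement is the case of rational points and empty boundary in \cite[Theorem A]{OAI}; see also \cite[\S8]{Des}.

\begin{thm}[Vojta's inequality]\label{vojta}
Let $W$ be a smooth projective variety over $\qq$, let $A$ be ample and let $\eps>0$. Then $h_{K_W}\le\eps h_A+O(1)$ on $W(\qq)$, outside a proper closed subset.
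\end{thm}

We need a consequence which is uniform in families. Its proof combines McKinnon's use of congruent points \cite{McK} with the correlation argument of Caporaso, Harris and Mazur \cite{CHM}.

\begin{prop}\label{sparse}
Let $f:V\to T$ be a dominant morphism of irreducible varieties over $\qq$, such that no component of a general fibre is uniruled. For each $\eps>0$ there is a dense open $V^\circ\subset V$ such that every fibre of $V^\circ\to T$ has $O(B^\eps)$ rational points of height at most $B$, uniformly in the fibre.
\end{prop}

\begin{proof}
By a \emph{family} we mean a pair of morphisms $\pi:Z\to T'$ and $\phi:Z\to V$ such that $\phi$ maps each fibre of $\pi$ injectively into a fibre of $f$. We show that for each family there is a dense open $V^\circ$ such that every fibre of $\pi$ has $O(B^\eps)$ rational points of height at most $B$ in $\phi^{-1}(V^\circ)$. The proposition is the case $Z=V$.

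We use induction on the largest dimension $n$ of a fibre, and then on $\dim Z$. The case $n=0$ is clear. We may discard proper closed subsets of $Z$, and we may replace $T'$ by its normalisation in the function field of $Z$. So assume that $Z\subset\mathbb A^m$ and $T'$ are smooth and affine, and that $\pi$ is smooth with geometrically irreducible fibres of dimension $n$. We may also assume that $\phi$ is dominant. Then a general fibre of $\pi$ is not uniruled.

Let $Z^k$ be the $k$-th fibre power of $Z$ over $T'$. Choose smooth projective compactifications $W\to\overline T$ of $Z^k\to T'$, with $\overline T$ independent of $k$. A general fibre is not uniruled, so its canonical class is pseudo-effective \cite{BDPP}. Hence $K_{W/\overline T}$ is pseudo-effective \cite{BP,CP}. Let $W'\to W$ be a smooth projective modification which, over $Z^k$, is the blow-up of the small diagonal. If $E$ is the closure of the exceptional divisor, then
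\[
K_{W'}=K_{W/\overline T}+K_{\overline T}+(n(k-1)-1)E+(\text{effective}).
\]
A pseudo-effective divisor has height at least $-\eps'h_A-O(1)$ outside a proper closed subset, for any $\eps'>0$. We apply Theorem \ref{vojta} with $\eps'$ small in terms of $k$. This gives a proper closed $Z_k\subset Z^k$, containing the diagonal, such that each $k$-tuple of points of height at most $B$ outside $Z_k$ satisfies
\[
(n(k-1)-1)\,h_E\le C\log B+O(1).
\]
The constant $C$ comes from $K_{\overline T}$ and is independent of $k$.

Fix a small $\delta>0$, and choose $k$ with $(n(k-1)-1)\delta>C$. If the $k$ points are $p$-integral and congruent modulo a large prime $p$, then $h_E\ge\log p-O(1)$. So for $p\ge B^\delta$ and $B$ large, every such tuple lies in $Z_k$. Choose $\lfloor1/\delta\rfloor+1$ primes between $B^\delta$ and $2B^\delta$. A point of height at most $B$ is integral at one of them. Therefore the points to be counted in a fibre fall into $O(B^{m\delta})$ sets $\Sigma$ with $\Sigma^k\subset Z_k$.

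Define $Z_{j-1}\subset Z^{j-1}$ recursively as the set of points whose whole fibre in $Z^j$ lies in $Z_j$. These are proper closed subsets, and after shrinking $T'$ we have $Z_0=\emptyset$. Given $\Sigma\ne\emptyset$, take the least $j$ with $\Sigma^j\subset Z_j$, and take $s\in\Sigma^{j-1}\setminus Z_{j-1}$. Then $\Sigma$ lies in the fibre of $Z_j$ over $s$. The $k$ families obtained by restricting $Z_j$ to $Z^{j-1}\setminus Z_{j-1}$ have fibres of dimension less than $n$, and the points in question have height $B^{O(1)}$. The induction hypothesis finishes the proof.
\end{proof}

\section{The Families with Lines and Conics}\label{s3}

\begin{notation*}
We write $S_j$ for the forms of degree $j$, with integral or complex coefficients according to the context. Let $U\subset\pp^{34}$ be the locus of smooth quartics, and let $\eta$ be the hyperplane class of $\pp^{34}$. A \emph{pair} $(F,L)$ consists of an integral $F$ with $|F|\le B$ and $X_F$ smooth, and a line $L\subset X_F$ defined over $\qq$.
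\end{notation*}

A smooth quartic contains at most $64$ lines \cite{RaS}. For a line $L$ over $\qq$, let $l_1,l_2$ be a reduced basis of the integral linear forms vanishing on $L$, with norms $R_1\le R_2$. Then $\Ht(L)\asymp R_1R_2$ and $I_L=l_1S_3+l_2S_3$. As $S_4/I_L=\Sym^4(S_1/\langle l_1,l_2\rangle)$, we have $\det I_L\asymp\Ht(L)^{10}$.

The lattice $M=S_1/\zz l_1$ has covolume $1/R_1$ and all its minima are at most $1$. So for a given $l_1$ there are $O(R_1R'^3)$ lines with $R_2\le R'$. Hence
\begin{equation}\label{nlines}
\#\{L:R_1\le R,\ R_2\le R'\}\ll R^5R'^3 .
\end{equation}
The height of $L$ can be much larger than $B$, and this is the difficulty in counting pairs. We first use Vojta's inequality to limit it.

\begin{lem}\label{height}
All but $O(B^{59/2+\eps})$ of the pairs with $R_1>B$ satisfy $R_1^2R_2\ll B^{9+\eps}$.
\end{lem}

\begin{proof}
Let $G$ be the Grassmannian of lines, with Pl\"ucker class $\sigma$. The quartics vanishing on a line form a bundle $I$ on $G$ of rank $30$, with $c_1(I)=-10\sigma$. Let $\mathcal I\to G$ be the $\pp^{29}$-bundle of lines in $I$, so that $K_{\mathcal I/G}=-30\eta+10\sigma$. By Noetherian induction, it is enough to prove the statement on a dense open subset of each geometrically irreducible subvariety $Y\subset\mathcal I$ defined over $\qq$. We may assume that $Y$ meets the preimage of $U$, and that its image $W\subset G$ has dimension $d\ge1$.

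If $\dim Y\le28$ there are $O(B^{29})$ pairs. If $\dim Y=29$, the corresponding forms make up a cone $V\subset S_4$ of dimension $30$. Theorem \ref{count} gives $O(B^{59/2+\eps})$ pairs, unless $V$ is linear and $L$ is a rational function of $F\in V$.

That case does not occur. For a general quadric $Q$, the space $V_Q=\{g\in S_2:Qg\in V\}$ has dimension at least $5$. On $F+QV_Q$, the divisor $L\cap Q$ defines a rational map to $\Pic^2$ of the fixed smooth curve $X_F\cap Q$. This map is constant and the curve is not hyperelliptic, so $L$ is constant on $F+QV_Q$. Thus $V_Q$ vanishes on every line of $W$, and so on a surface. But a surface lies on at most four independent quadrics.

Now let $\dim Y\ge30$. A general fibre of $Y\to W$ has codimension $e=29+d-\dim Y\le3$ in $\pp^{29}$. Replace $Y\to W$ by a morphism of smooth projective models. The Euler sequence gives a surjection from $\bigwedge^eI\otimes\oo(e\eta+K_{\mathcal I/G})$ onto $\Omega^{29-e}_{\mathcal I/G}$. Restricting relative forms to $Y$, we obtain a non-zero map
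\[
\textstyle\bigwedge^eI\to\oo(D),\qquad D=K_Y-K_W+(30-e)\eta-10\sigma .
\]
At a rational point, the fibre of $\bigwedge^eI$ is spanned by integral vectors of norm $O(R_2^e)$. So $h_D\ge-e\log R_2-O(1)$ wherever the map does not vanish. Also $K_W+4\sigma$ is effective: this is clear for $d=4$, and follows by generic projection to $\pp^d$ for $d\le3$. Since $R_2>B$ and $e\le3$, on a dense open set we get
\[
h_{K_Y}\ge6\log(R_1R_2)-e\log R_2-(30-e)\log B-O(1)\ge3\log(R_1^2R_2/B^9)-O(1).
\]
As $\eta$ is big on $Y$, Theorem \ref{vojta} gives the result.
\end{proof}

Let $n(L)$ be the number of pairs with line $L$.

\begin{lem}\label{perline}
Suppose that $n(L)>0$, and let $r$ be the dimension of the span of the vectors of $I_L$ of norm at most $B$. Then
\begin{enumerate}
\item $R_2\ll BR_1^3$,
\item $n(L)\ll B^{20}R_1^{-10}$ if $R_1\le B<R_2$,
\item $n(L)\ll B^rR_1^{10-r}$,
\item $n(L)\ll(B^2\Ht(L)^{-1/4})^{r-1}$ if $r\ge2$.
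\end{enumerate}
\end{lem}

\begin{proof}
If $(F,L)$ is a pair, then $F\equiv l_2P$ modulo $l_1$, where $0\ne P\in\Sym^3M$ and $R_2|P|\ll B$. The lattice $\Sym^3M$ has covolume $\asymp R_1^{-10}$, and its minima are $\gg R_1^{-3}$ and $\ll1$. This proves (1). If $R_1\le B<R_2$, there are $O(R_1^{10})$ choices of $P$, each with $O((B/R_1)^{20})$ lifts $F$. This proves (2).

Let $\Lambda$ be the intersection of $I_L$ with the span in the statement. Its minima $\lambda_i$ are at most $B$, so $n(L)\ll B^r/\det\Lambda$. We can extend $\Lambda$ to a sublattice of full rank in $I_L$ by adding $30-r$ monomial multiples of $l_1$ and $l_2$, of which at most ten are multiples of $l_2$. Therefore
\[
(R_1R_2)^{10}\ll\det\Lambda\cdot R_1^{30-r}(R_2/R_1)^{10},
\]
which proves (3).

Let $F_1\in\Lambda$ have norm $\lambda_1$. The discriminant does not vanish identically on $\Lambda$. So for $r\ge2$ there is a smooth $F_2\in\Lambda$, not proportional to $F_1$, with $|F_2|\ll\lambda_r$. The resultant of $F_1$, $F_2$ and two variable linear forms is a non-zero integral polynomial of norm $O(|F_1|^4|F_2|^4)$. It is divisible by the Chow form of $L$, whose coefficients are the Pl\"ucker coordinates. By Gauss's lemma $\Ht(L)\ll(\lambda_1\lambda_r)^4$. Hence
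\[
\det\Lambda\gg\lambda_1^{r-1}\lambda_r\gg\Ht(L)^{(r-1)/4}B^{2-r},
\]
which proves (4).
\end{proof}

\begin{prop}\label{lines}
The number of pairs is $cB^{30}+O(B^{30-1/3})$, where $c=\omega_{30}\sum_L(\det I_L)^{-1}$. If $Z\subset\pp^{34}$ is a closed $\mathrm{PGL}_4$-invariant subset of codimension at least two, then $O(B^{30-1/3})$ pairs have $F\in Z$.
\end{prop}

\begin{proof}
We divide the lines into three ranges.

\emph{Lines with $R_2\le B$.} The minima of $I_L$ are $O(R_2)$, so \eqref{lat} applies. By \eqref{nlines} the series $\sum R_2/\det I_L$ converges, and so these lines contribute $cB^{30}+O(B^{29})$. The set $Z$ contains no $I_L$, because the translates of $I_L$ sweep out a hypersurface. So the forms in $Z$, like the singular forms, contribute $O(B^{29})$.

\emph{Lines with $R_1\le B<R_2$.} By Lemma \ref{perline}(1), each $l_1$ gives $O(B^3R_1^{10})$ lines with $n(L)>0$. By Lemma \ref{perline}(2) it gives $O(B^{23})$ pairs. The total is $O(B^{27})$.

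\emph{Lines with $R_1>B$.} Discard the exceptions of Lemma \ref{height}, and restrict $R_1$ and $R_2$ to dyadic intervals. Write $R_1=B^{1+u}$, $\Ht(L)=B^{8-4s}$ and $n(L)=B^\nu$. The following inequalities hold up to $O(\eps)$. By \eqref{nlines} there are $B^{26+2u-12s}$ lines at most. Lemmas \ref{height} and \ref{perline}(1) give
\[
\max(0,\tfrac34-s)\le u\le\min(2,4s).
\]
If $r=1$ the number of pairs has exponent at most $27+2u-12s\le27$. If $r\ge2$, parts (3) and (4) of Lemma \ref{perline} give
\[
\nu\le10+9u-(r-1)u,\qquad\nu\le(r-1)s,
\]
and so $\nu\le(10+9u)s/(s+u)$. It follows that $26+2u-12s+\nu\le148/5$, provided that
\[
60s^2+5us-32s+18u-10u^2\ge0.
\]
The left side is concave in $u$, so we only check the endpoints. Its values there are:
\begin{itemize}
\item $40s(1-2s)$ at $u=4s$, where $0\le s\le1/2$,
\item $(2s-1)(30s+4)$ at $u=2$, where $s\ge1/2$,
\item $4s(15s-8)$ at $u=0$, where $s\ge3/4$,
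\item $45s^2-\frac{125}4s+\frac{63}8$ at $u=3/4-s$, which has negative discriminant.
\end{itemize}
All are non-negative. So this range contributes $O(B^{148/5+\eps})$, and $148/5<30-1/3$.
\end{proof}

We turn to conics, by which we mean plane curves of degree two, possibly reducible.

\begin{prop}\label{conics}
Let $Y$ be a geometrically irreducible variety over $\qq$ of dimension at least $29$, with a quasi-finite morphism to $U$. Suppose that the generic quartic of the family contains a conic defined over $\cc(Y)$. Then $Y$ has a dense open subset whose rational points lie over $O(B^{27+\eps})$ integral forms of norm at most $B$.
\end{prop}

\begin{proof}
On the space $\pp^{3*}$ of planes, let $\sigma$ be the hyperplane class and let $E=S_1/\oo(-\sigma)$ be the bundle of linear forms on the plane. Conics are parameterised by the $\pp^5$-bundle $\mathcal H$ of lines $\oo(-\zeta)\subset\Sym^2E$. The quartics containing a conic form a bundle $I$ on $\mathcal H$, with
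\[
0\to S_3(-\sigma)\to I\to\Sym^2E(-\zeta)\to0 .
\]
Let $\mathcal I\to\mathcal H$ be the associated $\pp^{25}$-bundle. It has dimension $33$, and
\[
K_{\mathcal I}=(-26\eta+16\sigma+6\zeta)+(-6\zeta-4\sigma)-4\sigma=-26\eta+8\sigma .
\]
Over $\cc$, a smooth projective model $Y'$ of $Y$ maps generically finitely onto a subvariety of $\mathcal I$ of codimension $e\le4$. So there is a non-zero map $\bigwedge^eT_{\mathcal I}\to\oo(K_{Y'}-K_{\mathcal I})$ on $Y'$.

The bundle $T_{\mathcal I}$ has a filtration whose graded pieces are quotients of
\[
T_{\pp^{3*}},\qquad\Sym^2E(\zeta),\qquad\Sym^2E(\eta-\zeta),\qquad S_3(\eta-\sigma).
\]
After twisting by $2\sigma$, each of these is generated by global sections over $U$. Indeed, $E$ and $E^*(\sigma)=\bigwedge^2E$ are globally generated. The equations of the conic and of the residual conic exhibit $\oo(\zeta)$ and $\oo(\eta-\zeta)$ as quotients of $\Sym^2E^*$ over $U$.

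Take the first step of the induced filtration of $\bigwedge^eT_{\mathcal I}$ on which our map is non-zero. This shows that $K_{Y'}-K_{\mathcal I}+2e\sigma$ is effective. Since $2e\le8$, so is $K_{Y'}+26\eta$.

Now take a general linear projection $\pp^{34}\dashrightarrow\pp^{26}$ over $\qq$. By adjunction, the general fibres of the induced map on $Y'$ have effective canonical class, so none of their components is uniruled. An integral form of norm at most $B$ has $O(B^{27})$ possible images in $\zz^{27}$, and Proposition \ref{sparse} gives $O(B^\eps)$ forms for each.
\end{proof}

\section{The Picard Group}\label{s4}

To deal with the remaining classes we use three ideas.

\subsection{Only finitely many lattices}

\begin{prop}\label{finite}
There is a finite set of polarised lattices which contains $(\Pic X_{F,\overline\qq},H)$ for all but $O(B^{17})$ smooth integral $F$ with $|F|\le B$.
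\end{prop}

\begin{proof}
Let $Y\subset\pp^{34}$ be geometrically irreducible of dimension $n\ge16$, and let $Y^\circ$ be the smooth locus of $Y\cap U$, assumed non-empty. Its monodromy group $\Gamma_Y$ acts on $\Lambda=H^2(X,\zz)$. Let $\Lambda_Y$ be the primitive sublattice of vectors with finite orbit. By the theorem of the fixed part, $\Lambda_Y$ is a Hodge substructure which is constant on a finite cover. If it contained $H^{2,0}$, the period map would be constant, and the local Torelli theorem would give $n\le15$. So $\Lambda_Y$ lies in the geometric Picard group of every fibre.

The subvarieties of degree at most $d$ form finitely many families. These are topologically locally trivial after stratifying the base \cite{Ver}. Hence they give only finitely many $(\Lambda,H,\Gamma_Y)$, up to isomorphism.

Let $Y$ be defined over $\qq$, of degree at most $d$. We claim that the points of $Y^\circ(\qq)$ of height at most $B$ with geometric Picard group larger than $\Lambda_Y$ lie on $O_{d,\eps}(B^\eps)$ proper subvarieties of degree $O_{d,\eps}(1)$.

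By Minkowski's bound on finite subgroups of $\mathrm{GL}_{20}(\zz)$, Galois orbits in the Picard group have size at most an absolute constant $r$. Let $U_m\to U$ be the finite \'etale cover parameterising subsets of size at most $r$ of $H^2(X_{\overline\qq},\mu_{2^m})$. At a point as in the claim there is an algebraic class $v\notin\Lambda_Y+2\Lambda$. Its Galois orbit gives a rational point of $U_m$. The component over $Y^\circ$ through this point is geometrically irreducible, of degree at least $\#(\Gamma_Yv\bmod2^m)/r$.

This degree tends to infinity with $m$, uniformly in $v$ and $Y$. Otherwise compactness would give a vector of $\Lambda\otimes\zz_2$ with finite orbit outside $\Lambda_Y\otimes\zz_2$. That is impossible, since taking invariants of a finite index subgroup commutes with tensoring by $\zz_2$.

Choose $m$ so that the degree is at least $N$, and embed the normalisation of $\pp^{34}$ in $U_m$ by a multiple $a\eta$. The closure of our component has degree at least $a^nN$, and our points have height $O(B^a)$. Theorem \ref{count}(3) puts them on $O(B^{(n+2)/N^{1/n}})$ proper subvarieties of bounded degree. For large $N$ this proves the claim.

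Apply the claim repeatedly, starting from $\pp^{34}$. The singular locus of $Y$, and the rational points of a geometrically reducible $Y$, also lie on boundedly many proper subvarieties of bounded degree. We are left with finitely many lattices $\Lambda_Y$, and with $O(B^{19\eps})$ subvarieties of bounded degree and dimension at most $15$. Each of these accounts for $O(B^{16})$ forms.
\end{proof}

\subsection{Periods}

In this subsection we work over $\cc$. For a linear functional $\Theta$ on $S_m$ and $P\in S_j$, we write $P\Theta$ for the functional $\Theta(P\,\cdot)$ on $S_{m-j}$. Put
\[
I_j(\Theta)=\{P\in S_j:P\Theta=0\},\qquad a_j(\Theta)=\dim S_j/I_j(\Theta).
\]
Then $a_j=a_{m-j}$. Let $X=X_F$ be smooth, and let $J$ be the ideal generated by the partial derivatives $F_i$. It is a complete intersection of four cubics, so $J_m=S_m$ for $m\ge9$.

\begin{lem}\label{apolar}
Let $\Theta\ne0$ be a functional on $S_m$ which vanishes on $J_m$.
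\begin{enumerate}
\item If $m=6$, then $a_2\ge6$.
\item If $m=4$, then $a_1\ge2$. If moreover $a_1=4$, then $a_2\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\dim I_2\ge5$. Then $I_2$ contains two coprime quadrics. With two general cubics of $J$ they generate a complete intersection of socle degree $6$. By Gorenstein duality this ideal is the whole annihilator of $\Theta$. So $\dim I_2=2$, a contradiction.

(2) If $a_1=1$, then $\Theta$ is evaluation at a point, which would be a common zero of the $F_i$. Let $a_1=4$, and put $A_j=S_j/I_j$. A form in four variables with vanishing Hessian is a cone \cite{GN}. So multiplication by $l^2$ is a bijection $A_1\to A_3$ for a general linear form $l$.

If $a_2\le4$, multiplication by $l$ gives bijections $A_1\to A_2\to A_3$. The operators $x/l,\dots,w/l$ on $A_1$ then commute and have the cyclic vector $l$, so they satisfy every cubic of $I_3$. The eigenvalues of a common eigenvector give a common zero of $I_3\supset J_3$, a contradiction.
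\end{proof}

Let $\gamma\in\Pic X$ be non-zero with $\gamma\cdot H=0$. We transport $\gamma$ as a cohomology class to the nearby quartics. Let $\tau$ be a tube over $\gamma$ in $\pp^3\setminus X$, let $\Omega$ be the standard generator of $\Omega^3_{\pp^3}(4)$, and put
\[
\Phi_k(P)=k!\int_\tau\frac{P\,\Omega}{F^{k+1}},\qquad P\in S_{4k}.
\]
By Griffiths' description of the cohomology of $X$ \cite{Gri}, the class $\gamma$ is algebraic exactly where $\Phi_0=0$, and there $\Phi_1\ne0$. Differentiation in a direction $G\in S_4$, and reduction of the pole order, give
\begin{equation}\label{gm}
\partial_G\Phi_k(P)=-\Phi_{k+1}(GP),\qquad\Phi_{k+1}(F_iP)=\Phi_k(\partial_iP).
\end{equation}
In particular $\Phi_1$ vanishes on $J_4$. We write $I_j(\gamma)$ and $a_j(\gamma)$ for $I_j(\Phi_1)$ and $a_j(\Phi_1)$.

We say that $\gamma$ is \emph{supported on} a form $g$ if it is a rational combination of $H$ and the components of $X\cap\{g=0\}$.

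\begin{lem}\label{support}
Let $g$ be a quadric of rank at least two. If $\gamma$ stays algebraic on $F+gS_2$ near $F$, then $\gamma$ is supported on $g$.
\end{lem}

\begin{proof}
We use the following case of a theorem of Ravindra and Srinivas \cite{RS}. Let $V$ be a projective threefold with rational singularities, and let $A$ be very ample with $K_V+A$ globally generated. Then a very general member of $|A|$ has the same divisor class group as $V$.

Take $V=\{ug=F\}\subset\pp(1,1,1,1,2)$ and $A=\oo(2)=-K_V$. Since $X$ is smooth, the singular locus of $V$ has dimension at most one, and away from the vertex $dg\ne0$ at each singular point. So the singularities have the form $xy=f(z,w)$, except that at the vertex we have the quotient of such a singularity by $\pm1$. They are therefore rational.

The complement of $\{g=0\}$ in $V$ is $\pp^3\setminus\{g=0\}$, whose class group is finite. So the class group of $V$ is rationally generated by the cones over the components of $X\cap\{g=0\}$. The member $u+Q=0$ of $|A|$ is the quartic $F+gQ=0$. Thus $\gamma$ is a combination of those components on a very general nearby quartic of this form, and hence on $X$.
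\end{proof}

\begin{lem}\label{plane}
Let $V\subset S_4$ be a small analytic submanifold through $F$ of dimension at least $30$. Suppose that $\gamma$ stays algebraic on $V$, with $a_1(\gamma)\le3$. Then, at a general point of $V$, the class $\gamma$ is supported on every non-zero $l\in I_1(\gamma)$.
\end{lem}

\begin{proof}
Enlarging $V$ and moving to a general point, we may assume that $V$ is locally $\mathrm{GL}_4$-invariant and that $a=a_1(\gamma)$ is constant. The pairs $(F,[l])$ with $l\in I_1(\gamma)$ form a manifold of dimension at least $33-a$, which maps submersively to $\pp^{3*}$. Choose coordinates with $l=w$. The fibre over $[w]$ has a tangent space $T\subset S_4$ of codimension at most $5+a$.

Put $\Psi=w\Phi_2$, a functional on $S_7$. Differentiating $w\Phi_1=0$ along the fibre gives $T\subset I_4(\Psi)$. Hence
\[
a_3(\Psi)=a_4(\Psi)\le5+a .
\]
Put $\Theta=w^2\Phi_2$. By \eqref{gm} and $w\Phi_1=0$, the functional $\Theta$ vanishes on $J_6$, and $F_w\Psi=\Phi_1$. So multiplication by $F_w$ maps $S_3\Psi$ onto $S_3\Phi_1$, which has dimension $a$, and its kernel contains $S_2\Theta$. If $\Theta\ne0$, Lemma \ref{apolar}(1) gives $a_3(\Psi)\ge6+a$. Therefore $\Theta=0$.

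If $w^k\Phi_k=0$, then by \eqref{gm} the functional $w^{k+1}\Phi_{k+1}$ vanishes on $J_{3k+3}$. For $k\ge2$ this is all of $S_{3k+3}$. So $w^k\Phi_k=0$ for all $k$. By Taylor's formula $\Phi_0$ vanishes on $F+wS_3$. Now apply Lemma \ref{support} to $g=wl'$, where $l'$ defines a smooth plane section.
\end{proof}

\subsection{Restriction to a quadric}

\begin{lem}\label{restrict}
Let $Q$ be a quadric such that $C=X\cap\{Q=0\}$ is smooth. Let $F_t$ be an analytic arc in $F+QS_2$ with tangent vector $Qg$ at $F$. Suppose that $\gamma$ stays algebraic along the arc, and that its restriction in $\Pic^0(C)$ is constant. Then $g\in I_2(\gamma)$.
\end{lem}

\begin{proof}
For $q\in S_2$, let $\omega_{q,t}$ be the residue of $q\Omega/(QF_t)$ on $X_{F_t}$. It has a simple pole along $C$, and its residue $\alpha_q$ there does not depend on $t$. Since $\gamma\cdot C=0$, we can represent $\gamma$ by a continuous family of cycles $Z_t$ in $X_{F_t}\setminus C$.

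We evaluate $\int_{Z_t}\omega_{q,t}$ in the classical way (compare \cite{Car}). Take a divisor $D$ of class $\gamma$ transverse to $C$, and a chain $\beta$ on $C$ with boundary $D|_C$. Remove from $D$ small discs around $D\cap C$ and attach a tube over $\beta$. The resulting cycle is homologous to $Z_t$ up to tubes over cycles of $C$, and $\omega_{q,t}$ vanishes on $D$. So, up to periods of $C$, the integral is $\pm2\pi i\int_\beta\alpha_q$.

By hypothesis this takes only countably many values, so it is constant in $t$. Differentiating the integral of $q\Omega/(QF_t)$ over a tube on $Z_t$ gives $\Phi_1(qg)=0$.
\end{proof}

Call $\gamma$ a \emph{line class} if it is a rational multiple of $4L-H$ for some line $L\subset X_{\overline\qq}$. We now combine the last two ideas.

\begin{prop}\label{other}
Fix a number field $K$ and an integer $m>0$. There are $O(B^{59/2+\eps})$ smooth integral $F$ with $|F|\le B$ for which $\Pic(X_{F,K})$ contains a class $\gamma$ that satisfies $\gamma\cdot H=0$ and $\gamma^2=-m$, and is not a line class.
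\end{prop}

\begin{proof}
The classes with these intersection numbers form a part $\mathcal P$ of the relative Picard scheme which is quasi-finite over $U$. Each $(F,\gamma)$ gives a rational point of height $B^{O(1)}$ on the scheme
\[
\mathcal N=U\times_{\Res_{K/\qq}U_K}\Res_{K/\qq}\mathcal P_K .
\]
An embedding $K\subset\cc$ attaches a class $\gamma$ to each complex point of $\mathcal N$. By Noetherian induction, it is enough to prove the bound on a dense open subset of each geometrically irreducible $Y\subset\mathcal N$ defined over $\qq$. We may assume that $\dim Y\ge29$, and that the generic $\gamma$ is not a line class. By Proposition \ref{conics}, we may also assume that no conic on the generic quartic is invariant under the monodromy of $Y$. Note that $\gamma$ itself is invariant. Let $(F,\gamma)$ be a very general complex point of $Y$.

\emph{Step 1: we have $a_2(\gamma)\ge5$.} By Lemma \ref{apolar}(2) it is enough to exclude $a_1=2$ and $a_1=3$. In both cases Lemma \ref{plane} applies.

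If $a_1=2$, then $\gamma$ is supported on every plane of a pencil. As $X$ has only finitely many lines and conics, a general such plane cuts out either an irreducible curve, or a line and an irreducible cubic. So $\gamma$ is a line class.

If $a_1=3$, then $\gamma$ is supported on a plane. This plane is unique, because a class supported on $l$ stays algebraic on $F+lS_3$, which forces $l\in I_1(\gamma)$. So the monodromy permutes the components of this plane section, which is reduced, and $\gamma$ is a combination of the orbit sums. No invariant union of components has degree two, so the orbits have degrees $(4)$ or $(1,3)$. The first gives $\gamma=0$, and the second makes $\gamma$ a line class. This completes Step 1.

\emph{Step 2: if $\dim I_2(\gamma)=5$, then $\gamma$ does not stay algebraic on $F+gS_2$ for general $g\in I_2(\gamma)$.} Suppose that it does. Let $D$ be the fixed part of the linear system that $I_2(\gamma)$ cuts on $X$. By Bertini's theorem the moving components of a general member are linearly equivalent to each other. So Lemma \ref{support} shows that $\gamma$ is a combination of $H$ and $D$. In particular $D\ne0$, and the class of $D$ is invariant.

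Restriction to a general plane shows that a curve of degree at least three lies on at most four independent quadrics, as does a non-planar curve of degree two. So $D$ is a line or a conic, and is the only effective divisor in its class. Both possibilities have been excluded.

\emph{Step 3: counting.} Let $Q$ be a primitive integral quadric which meets a general quartic of $Y$ transversally. The curve $C=X_F\cap\{Q=0\}$ depends only on the image of $F$ in $S_4/QS_2\cong\zz^{25}$. On a dense open subset of $Y$, the rule
\[
\psi(F,\gamma)=(C,\gamma|_C)
\]
defines a morphism to the abelian scheme with fibres $\Res_{K/\qq}\Pic^0(C_K)$, over an open subset of $\pp^{24}$. Subvarieties of abelian varieties are not uniruled, so Proposition \ref{sparse} applies to the closure of $\psi(Y)$. After shrinking $Y$, we conclude that there are $O(B^{25+\eps})$ possibilities for the pair consisting of $F\bmod Q$ and $\gamma|_C$.

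For each possibility, the forms $F$ lie on a subvariety of bounded degree of a coset of $QS_2$, coming from a fibre of $\psi$. By Lemma \ref{restrict}, its tangent spaces at general points lie in $QI_2(\gamma)$. By Step 1, after shrinking $Y$ again, its dimension is at most $5$. Theorem \ref{count}(1) gives $O(B^{9/2+\eps})$ forms on each component which is not a linear space of dimension $5$. This proves the required bound, unless such linear components cover a dense subset of $Y$.

Suppose that they do, for every choice of $Q$. Then at a very general point $\dim I_2(\gamma)=5$, and $\gamma$ stays algebraic on $F+QI_2(\gamma)$. So $\Phi_k(Q^kg^k)=0$ for all $k$ and all $g\in I_2(\gamma)$. This holds for a Zariski dense set of $Q$, hence for all $Q\in S_2$. That contradicts Step 2.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $K$ be a number field. Let $N_K(B)$ be the number of integral quartic forms $F$ with $|F|\le B$ such that $X_F$ is smooth and $\Pic(X_{F,K})\ne\zz H$. Then
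\[
N_K(B)=cB^{30}+O(B^{30-1/3}),\qquad c=\frac{\pi^{15}}{15!}\sum_L\frac1{\det I_L},
\]
where the sum converges and runs over the lines of $\pp^3$ defined over $\qq$. For all but $O(B^{30-1/3})$ of these forms, $X_F$ contains exactly one line $L$, this line is defined over $\qq$, and
\[
\Pic(X_F)=\Pic(X_{F,\overline\qq})=\zz H\oplus\zz L,\qquad\text{with Gram matrix }\begin{pmatrix}4&1\\1&-2\end{pmatrix}.
\]
\end{thm}

\begin{proof}
Enlarging $K$ can only increase the set being counted, and a quartic containing a line over $\qq$ is counted for every $K$. So we may assume that $K$ is Galois over $\qq$. The class $H$ is primitive, so $\Pic(X_{F,K})\ne\zz H$ means that this group has rank at least two.

Discard the exceptions of Proposition \ref{finite}. The Galois group acts on the geometric Picard group through the finite group of isometries fixing $H$. Its invariants over $K$ contain $\Pic(X_{F,K})$ with quotient killed by $4$, since $X_F$ has a zero-cycle of degree $4$. So there are only finitely many possibilities for $(\Pic(X_{F,K}),H)$.

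If the rank is at least three, we can choose a non-zero class orthogonal to $H$, with bounded square, which avoids the at most $64$ directions of line classes. If the rank is two, we take a generator of the orthogonal complement of $H$. By Proposition \ref{other}, outside $O(B^{59/2+\eps})$ forms the rank is two and this generator is a line class.

The corresponding line $L$ is then defined over $K$, and so are its conjugates. Two distinct lines and $H$ are linearly independent. Hence $L$ is defined over $\qq$, and it is the only line over $\qq$ on $X_F$. It follows that $N_K(B)$ equals the number of pairs up to $O(B^{59/2+\eps})$, and Proposition \ref{lines} gives the formula.

The quartics whose geometric Picard group is one of the finitely many lattices of rank at least three in Proposition \ref{finite} lie in a closed $\mathrm{PGL}_4$-invariant set of dimension at most $17+15=32$. By Proposition \ref{lines} they contribute $O(B^{30-1/3})$.

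For the remaining surfaces the geometric Picard rank is two, so $L$ is the only line. The lattice $\zz H\oplus\zz L$ has discriminant $-9$, so a proper even overlattice would be the hyperbolic plane. It would contain an isotropic class of degree one, which is impossible on a smooth quartic \cite{SD}. Therefore $H$ and $L$ generate the Picard group.
\end{proof}

\end{document}
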